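\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Intersections of quadrics and cubics]{On the unirationality of intersections of quadrics and cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth complete intersection of two quadrics and a cubic of dimension at least five, over an algebraically closed field of characteristic zero, is unirational. Among the Fano varieties of this type only the $4$-folds are left out. We also show that a general complete intersection of two cubics of dimension at least seven is unirational. The classical construction by projection from a linear subspace requires dimension at least ten and eleven respectively.
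\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A variety is unirational if it is dominated by a projective space. A smooth complete intersection $X\subset\PP^n$ of type $(d_1,\dots,d_c)$ in characteristic zero can be unirational only if it is Fano, that is if $d_1+\dots+d_c\leq n$. Deciding which Fano complete intersections are unirational is a classical problem, and no example is known in which the answer is negative.

For a fixed type the answer is positive when $n$ is large. This is due to U. Morin \cite{Mo42} for general hypersurfaces and to A. Predonzan \cite{Pr49} for general complete intersections, see also \cite{Ra90}, \cite{PS92}. Smooth hypersurfaces and complete intersections were treated later in \cite{HMP98}, \cite{BR21}, \cite{ER24}, and R. Cheng \cite{Ch25} improved the bounds by means of highly tangent lines. All these constructions start from a linear subspace contained in $X$, and the existence of such a subspace forces $n$ to be well above the Fano bound.

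Results reaching the Fano bound, or close to it, are known just for types with $\sum(d_i-1)\leq 3$. These are quadrics, cubics, intersections of two or three quadrics, the intersections of a quadric and a cubic studied by F. Enriques \cite{En12}, and general quartics of dimension at least five \cite{CM98}. We refer to \cite[Chapter 10]{IP99} for an overview.

In this paper we consider the types $(2,2,3)$ and $(3,3)$, for which $\sum(d_i-1)=4$. In both cases the projection from a $3$-plane contained in $X$ yields unirationality, and a general $X$ contains a $3$-plane exactly when $n\geq 13$. We are not aware of a better bound in the literature. For the first type we settle the problem in all cases of index at least two.

\begin{thm}\label{th_A}
Let $X\subset\PP^n$ be a smooth complete intersection of two quadrics and a cubic over an algebraically closed field of characteristic zero. If $n\geq 8$ then $X$ is unirational.
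\end{thm}

For $n\leq 6$ the variety $X$ is not uniruled. The case $n=7$ remains open, and Remark \ref{n=7} explains why our argument does not reach it. Theorem \ref{th_A}, together with \cite[Section 7]{NO22}, shows that a very general complex $5$-fold of type $(2,2,3)$ is unirational and not stably rational. For the second type we have the following:

\begin{thm}\label{th_B}
Let $X\subset\PP^n$ be a general complete intersection of two cubics over an algebraically closed field of characteristic zero. If $n\geq 9$ then $X$ is unirational.
\end{thm}

Here the Fano cases $6\leq n\leq 8$ remain open. Proposition \ref{good_uni} and Theorem \ref{main33} are versions of these results over an arbitrary field of characteristic zero.

Both proofs go through the tangent sections $X\cap T_xX$, which we parametrize over the field of definition of $x$:
\begin{itemize}
\item[-] for the type $(2,2,3)$ a general tangent section is birational to an intersection of two quadrics. We get a rational point on it from a $3$-plane which lies in the two quadrics containing $X$, but need not lie in $X$;
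\item[-] for the type $(3,3)$ a tangent section is fibered over $\PP^1$ in varieties of type $(2,3)$. If $x$ lies on a plane in $X$, these become unirational after base change to a conic bundle with seven singular fibers, to which a theorem of J. Koll\'ar and M. Mella \cite{KM17} applies.
\end{itemize}
The first construction extends to two quadrics the one of Enriques for a single quadric \cite{En12}. For a single quadric over non closed fields see A. Conte, M. Marchisio and J. P. Murre \cite{CMM07} and A. Massarenti \cite[Section 3]{Ma22b}. Lines lying on all but one of the hypersurfaces and highly tangent to the last one are also the main tool of \cite{Ch25}. Conic bundles with discriminant of odd degree at most seven were used as unirational base changes, for quadric bundles, in \cite[Section 4]{Ma22a}.

\subsection*{Conventions on the base field and terminology}
All fields have characteristic zero. A variety over $k$ is an integral separated $k$-scheme of finite type. It is unirational over $k$ if its function field embeds over $k$ in a finitely generated purely transcendental extension of $k$. In particular, a $k$-point is unirational. An $m$-plane is a linear subspace of dimension $m$ of a projective space.

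\section{Tangent sections and two unirationality criteria}\label{sec_tan}
In this section we list the results we will quote, and reduce the unirationality of a projective variety to that of its tangent sections.

\begin{Definition}
Let $X\subset\PP^n$ be a closed subscheme over $k$, let $K$ be an extension of $k$, and $x\in X(K)$ a smooth point with embedded tangent space $T_xX\subset\PP^n_K$. The tangent section of $X$ at $x$ is the $K$-scheme $X_x=X_K\cap T_xX$.
\end{Definition}

Note that $X_x$ and $X_K$ have the same Zariski tangent space at $x$.

\begin{Remark}(Linear subspaces)\label{lin}
Over an algebraically closed field, forms of degrees $d_1,\dots,d_c$ on $\PP^n$ vanish on a common $m$-plane whenever
$$(m+1)(n-m)\geq\sum_{i=1}^c\binom{d_i+m}{m}\quad\text{and}\quad n\geq 2m+c,$$
see \cite[Th\'eor\`eme 2.1]{DM98}. In particular, two quadrics in $\PP^n$ contain a common $3$-plane for $n\geq 8$, two cubics in $\PP^n$ contain a common $2$-plane for $n\geq 9$, and a quadric and a cubic in $\PP^6$ contain a common line.
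\end{Remark}

\begin{Remark}(Varieties with a point)\label{pt}
The following are unirational over a field $K$ as soon as they have a $K$-point:
\begin{itemize}
\item[(i)] a smooth quadric of positive dimension;
\item[(ii)] a smooth complete intersection of two quadrics of dimension at least two \cite[Proposition 2.3]{CSS87};
\item[(iii)] a smooth conic bundle $S\rightarrow\PP^1_K$ with at most seven singular geometric fibers \cite[Corollary 8]{KM17}.
\end{itemize}
\end{Remark}

\begin{Remark}(Free lines)\label{free}
Let $Y\subset\PP^n$ be an integral complex complete intersection of type $(d_1,\dots,d_c)$. A line $\ell$ contained in the smooth locus of $Y$ is free if $N_{\ell/Y}$ is globally generated. The lines in the smooth locus which are not free lie in a proper closed subset of $Y$ \cite[Section II.3]{Ko96}.

The scheme of lines in $Y$ through $x\in Y$ is cut out in $\PP^{n-1}$ by the $\sum d_i$ homogeneous terms of the Taylor expansions at $x$ of the equations of $Y$. At a free line $\ell$ it is smooth of dimension $h^0(N_{\ell/Y}(-1))=n-1-\sum d_i$. So these terms have linearly independent differentials at $\ell$.
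\end{Remark}

The first criterion is the principle behind Enriques's criterion for conic bundles \cite[Proposition 10.1.1]{IP99}.

\begin{Proposition}\label{Enr}
Let $W\rightarrow B$ and $S\rightarrow B$ be dominant morphisms of varieties over $k$, and $W_\eta$ the generic fiber of $W\rightarrow B$. If $S$ is unirational over $k$, and $W_\eta\times_{k(B)}k(S)$ is integral and unirational over $k(S)$, then $W$ is unirational over $k$.
\end{Proposition}
\begin{proof}
The field $k(W)$ embeds in the function field of $W_\eta\times_{k(B)}k(S)$. This embeds in some $k(S)(t_1,\dots,t_a)$, which in turn embeds in some $k(s_1,\dots,s_b,t_1,\dots,t_a)$.
\end{proof}

\begin{Proposition}\label{tan}
Let $X\subset\PP^n$ be a variety over $k$, and $U$ an open subset of its smooth locus with $U(k)\neq\emptyset$. Assume that for every extension $K$ of $k$ and every $x\in U(K)$ the scheme $X_x$ is integral and unirational over $K$. Then $X$ is unirational over $k$.
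\end{Proposition}
\begin{proof}
Since $U(k)\neq\emptyset$, there are closed subvarieties of $X$ which meet $U$ and are unirational over $k$. Let $Z$ be one of maximal dimension. Set $K=k(Z)$, and let $x\in U(K)$ be the $K$-point given by the generic point of $Z$.

Let $Z'$ be the closure of the image of $X_x\subset X_K\rightarrow X$. Its function field embeds in that of $X_x$. As $X_x$ is unirational over $K$ and $Z$ is unirational over $k$, the variety $Z'$ is unirational over $k$. Moreover $Z\subset Z'$, because $x\in X_x$. By maximality $Z'=Z$.

Since $X_x$ is reduced, it is then a closed subscheme of $Z_K$. So the Zariski tangent space of $Z_K$ at $x$ contains that of $X_x$, which has dimension $\dim X$. On the other hand $Z$ is smooth at its generic point, so $Z_K$ is smooth at $x$. Hence $\dim Z=\dim X$ and $Z=X$.
\end{proof}

\section{Cubic sections of intersections of quadrics}\label{sec_223}
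In this section $r\in\{1,2\}$, $n\geq 3r+2$, and $X\subset\PP^n$ is a complete intersection of $r$ quadrics and a cubic over $k$. We denote by $Y\supset X$ the intersection of the $r$ quadrics. The case $r=2$ gives Theorem \ref{th_A}. The case $r=1$ is Enriques's, and will be needed in Section \ref{sec_33}.

Let $x\in X(K)$ be a smooth point. Choose coordinates $u_0$ and $u=(u_1,\dots,u_{n-r-1})$ on $T_xX$ such that $x=[1:0:\dots:0]$. The equations of $X$ restrict to forms on $T_xX$ which are singular at $x$. Therefore
\begin{equation}\label{eq_tan}
X_x=\{a_1(u)=\dots=a_r(u)=u_0b(u)+c(u)=0\}\subset T_xX,
\end{equation}
where $a_1,\dots,a_r,b$ have degree two and $c$ has degree three. In the space $\PP^{n-r-2}_K$ of lines tangent to $X$ at $x$ we set
$$V_x=\{a_1=\dots=a_r=0\},\qquad F_x=V_x\cap\{b=c=0\}.$$
Thus $V_x$ parametrizes the lines in $Y$ tangent to $X$ at $x$, and $F_x$ is the scheme of lines in $X$ through $x$. The expected dimension of $V_x$ is $e=n-2r-2\geq r$.

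\begin{Definition}\label{def_good}
A smooth point $x$ of $X$ is good if $V_x$ is smooth of dimension $e$ and $\dim F_x\leq e-2$. For $e=1$ the last condition means that $F_x$ is empty.
\end{Definition}

The forms in (\ref{eq_tan}) can be chosen locally so as to depend regularly on $x$ and on the equations of $X$. Hence, by the Jacobian criterion, the properness of $\PP^{n-r-2}$ and the semicontinuity of fiber dimension, being good is an open condition on the pair $(X,x)$.

\begin{Lemma}\label{bir}
If $x\in X(K)$ is good then $X_x$ is integral and birational over $K$ to $V_x$.
\end{Lemma}
\begin{proof}
Being a smooth complete intersection of positive dimension, $V_x$ is integral. The form $b$ does not vanish identically on $V_x$, since otherwise $\dim F_x\geq e-1$. Solving (\ref{eq_tan}) for $u_0$ we get an isomorphism of schemes
$$X_x\setminus\{b=0\}\cong V_x\setminus\{b=0\}.$$
As a set $X_x\cap\{b=0\}$ is the cone over $F_x$ with vertex $x$, and has dimension at most $e-1$. So $X_x$ is a complete intersection of pure dimension $e$, and it is irreducible and generically reduced. A complete intersection has no embedded points, and hence $X_x$ is integral.
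\end{proof}

\begin{Lemma}\label{point}
Assume that $Y$ contains an $(r+1)$-plane $\Lambda$ defined over $k$. Then $V_x(K)\neq\emptyset$ for every extension $K$ of $k$ and every smooth point $x\in X(K)$.
\end{Lemma}
\begin{proof}
We claim that the linear space $\Lambda_K\cap T_xX$ has a $K$-point $z\neq x$. Since $T_xX$ has codimension $r+1$ this space is not empty, which proves the claim when $x\notin\Lambda_K$. If $x\in\Lambda_K$ then $\Lambda_K\subset T_xY$. As $T_xX$ is a hyperplane in $T_xY$, the intersection has dimension at least $r\geq 1$, and the claim follows.

The restriction to the line $\langle x,z\rangle$ of a quadratic equation of $Y$ vanishes twice at $x$ and once at $z$. So it is zero, and $\langle x,z\rangle$ is a $K$-point of $V_x$.
\end{proof}

\begin{Proposition}\label{good_uni}
Assume that $X$ is integral and has a good $k$-point, and that $Y$ contains an $(r+1)$-plane defined over $k$. Then $X$ is unirational over $k$.
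\end{Proposition}
\begin{proof}
Let $U\subset X$ be the open subset of good points, and $x\in U(K)$. Then $V_x$ is a smooth complete intersection of $r$ quadrics of dimension $e\geq r$, and it has a $K$-point by Lemma \ref{point}. So it is unirational over $K$ by Remark \ref{pt}. By Lemma \ref{bir} the scheme $X_x$ is integral and unirational over $K$, and Proposition \ref{tan} applies.
\end{proof}

Next we show that good points exist on every smooth $X$.

\begin{Proposition}\label{gen_good}
If $X$ is smooth then its general point is good.
\end{Proposition}
\begin{proof}
By the Lefschetz principle we may assume that $k=\mathbb{C}$. By Remark \ref{free}, for a general $x\in X$ the forms $a_1,\dots,a_r,b,c$ have independent differentials at every point of $F_x$. Hence $\dim F_x\leq e-2$, and $V_x$ is smooth of dimension $e$ along $F_x$. Suppose by contradiction that for a general $x$ the differentials of $a_1,\dots,a_r$ are dependent at some point of $V_x\setminus F_x$.

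Write the equations of $X$ as $Q_i(x,x)=0$ and $C(x,x,x)=0$, with $Q_i$ and $C$ symmetric multilinear forms on $\mathbb{C}^{n+1}$. From now on $x$ is a non zero vector in the affine cone $\widehat{X}$ over $X$, whose tangent space at $x$ is
$$\widehat{T}_x=\{\xi\in\mathbb{C}^{n+1}\ |\ Q_1(x,\xi)=\dots=Q_r(x,\xi)=C(x,x,\xi)=0\}.$$
By generic smoothness the offending point can be chosen holomorphically on a connected analytic open subset $\Omega\subset\widehat{X}$. That is, there is a holomorphic map $u:\Omega\rightarrow\mathbb{C}^{n+1}$ such that for every $x\in\Omega$ the vectors $x$ and $u=u(x)$ span a line $\ell_x\subset\PP^n$ not contained in $X$, with
\begin{equation}\label{eq_u}
Q_i(x,u)=Q_i(u,u)=C(x,x,u)=0\quad\text{for all }i,
\end{equation}
and such that $Q(u,\cdot)$ vanishes on $\widehat{T}_x$ for some non trivial linear combination $Q$ of the $Q_i$. The last condition reads
\begin{equation}\label{eq_rel}
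Q(u,\cdot)=Q'(x,\cdot)+\gamma\, C(x,x,\cdot)
\end{equation}
for a linear combination $Q'$ of the $Q_i$ and some $\gamma\in\mathbb{C}$. Here $Q,Q',\gamma$ depend on $x$, and will never be differentiated.

First we show that, after shrinking $\Omega$, we have $\gamma\neq 0$. Since $Y$ is smooth along the ample divisor $X$, the set $\Sing(Y)$ is finite and disjoint from $X$. In particular $Y$ is integral. For $p\in\Sing(Y)$ the projection of $X$ from $p$ is finite, so it is generically unramified, and $p\notin T_xX$ for a general $x$. Hence we may assume that all the lines $\ell_x$ lie in the smooth locus of $Y$. Their union is the image of a connected complex manifold, so its Zariski closure is irreducible. This closure strictly contains $X$, and so it is $Y$. By Remark \ref{free} we may then assume that all the $\ell_x$ are free in $Y$, in which case the $2r$ linear forms $Q_i(x,\cdot)$, $Q_i(u,\cdot)$ are independent. Therefore $\gamma\neq 0$ in (\ref{eq_rel}).

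Now differentiate (\ref{eq_u}) at $x$ in a direction $\xi\in\widehat{T}_x$. We get
\begin{equation}\label{eq_der}
\begin{gathered}
Q_i(u,\partial_\xi u)=0,\qquad Q_i(x,\partial_\xi u)=-Q_i(u,\xi),\\
C(x,x,\partial_\xi u)=-2C(x,u,\xi).
\end{gathered}
\end{equation}
Evaluating (\ref{eq_rel}) at $\partial_\xi u$ yields
\begin{equation}\label{eq_key}
Q'(u,\xi)+2\gamma\, C(x,u,\xi)=0\quad\text{for all }\xi\in\widehat{T}_x.
\end{equation}
By (\ref{eq_u}) we have $u\in\widehat{T}_x$ and $Q'(u,u)=0$. So (\ref{eq_key}) with $\xi=u$ gives $C(x,u,u)=0$, and this holds identically on $\Omega$. Differentiating this identity in the direction $u$, and setting $w=\partial_uu$, we obtain
$$C(u,u,u)+2C(x,u,w)=0.$$
By (\ref{eq_der}) with $\xi=u$ we have $Q_i(u,w)=Q_i(x,w)=C(x,x,w)=0$. In particular $w\in\widehat{T}_x$, and (\ref{eq_key}) with $\xi=w$ gives $C(x,u,w)=0$. Hence $C(u,u,u)=0$. So the cubic vanishes identically on $\ell_x$, and $\ell_x\subset X$, a contradiction.
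\end{proof}

\begin{thm}\label{main223}
Let $X\subset\PP^n$ be a smooth complete intersection of type $(2,2,3)$ over $k$, with $n\geq 8$. Then $X$ is unirational over a finite extension of $k$. In particular, Theorem \ref{th_A} holds.
\end{thm}
\begin{proof}
By Remark \ref{lin} and Proposition \ref{gen_good}, over a finite extension of $k$ the variety $Y$ contains a $3$-plane and $X$ has a good point. Now apply Proposition \ref{good_uni} with $r=2$.
\end{proof}

\begin{Corollary}
Rational points are potentially dense on every smooth complete intersection of type $(2,2,3)$ and dimension at least five over a number field.
\end{Corollary}
\begin{proof}
A dominant rational map from a projective space carries its rational points to a dense set, so this follows from Theorem \ref{main223}.
\end{proof}

\begin{Remark}\label{n=7}
For $r=2$ and $n=7$ both ingredients of the proof are missing. The variety $V_x$ is a curve of genus one, and a smooth intersection of two quadrics in $\PP^7$ contains no $3$-plane.
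\end{Remark}

\section{Intersections of two cubics}\label{sec_33}
We begin with the schemes that occur as tangent sections of a $7$-fold of type $(3,3)$ at a point of a $2$-plane contained in it.

Fix coordinates $s_0,s_1,v_1,\dots,v_5$ on $\PP^6$, the line $L=\{v_1=\dots=v_5=0\}$ and the point $p=[1:0:\dots:0]\in L$. Let $\mathcal{P}$ be the affine space over $\mathbb{Q}$ of quadruples $(q_1,q_2,c_1,c_2)$ of forms on $\PP^6$, of degrees $2,2,3,3$, vanishing on $L$. We write
$$q_i=s_0\alpha_i(v)+s_1\beta_i(v)+\gamma_i(v)$$
with $\alpha_i,\beta_i$ linear and $\gamma_i$ quadratic. For $\lambda=[\lambda_1:\lambda_2]\in\PP^1$ we set $q_\lambda=\lambda_1q_1+\lambda_2q_2$, and define $c_\lambda,\alpha_\lambda,\beta_\lambda,\gamma_\lambda$ in the same way. To a quadruple we attach the schemes
\begin{align*}
Z&=\{u_0q_1+c_1=u_0q_2+c_2=0\}\subset\PP^7,\\
Z_\lambda&=\{q_\lambda=c_\lambda=0\}\subset\PP^6,\\
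S&=\{\alpha_\lambda(v)=\beta_\lambda(v)=\gamma_\lambda(v)=0\}\subset\PP^1_\lambda\times\PP^4_v.
\end{align*}
The fiber of $S$ over $\lambda$ parametrizes the $2$-planes containing $L$ and contained in the quadric $\{q_\lambda=0\}$.

\begin{Definition}\label{adm}
A quadruple in $\mathcal{P}$ is admissible if
\begin{itemize}
\item[(i)] the forms $\alpha_1,\alpha_2,\beta_1,\beta_2$ are linearly independent, and the binary form $\det(q_\lambda)$ has seven simple roots;
\item[(ii)] $Z_{[1:0]}$ is a smooth complete intersection, and $p$ is a good point of it in the sense of Definition \ref{def_good};
\item[(iii)] $\{q_1=q_2=c_1=c_2=0\}\subset\PP^6$ has dimension two.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{conic}
If a quadruple over a field $K$ satisfies condition (i) then $S\rightarrow\PP^1$ is a smooth conic bundle, and $S$ is unirational over $K$.
\end{Lemma}
\begin{proof}
After a linear change of the $v_j$ over $K$ we have $(\alpha_1,\alpha_2,\beta_1,\beta_2)=(v_1,v_2,v_3,v_4)$. Then $\{\alpha_\lambda=\beta_\lambda=0\}$ is a $\PP^2$-bundle over $\PP^1$, with fiber coordinates $y_0,y_1,y_2$ given by
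$$v=(\lambda_2y_0,\,-\lambda_1y_0,\,\lambda_2y_1,\,-\lambda_1y_1,\,y_2).$$
In these coordinates $S$ has equation
\begin{equation}\label{eq_S}
\sum_{0\leq i,j\leq 2}\sigma_{i,j}(\lambda)y_iy_j=0,\qquad
(\deg\sigma_{i,j})=\begin{pmatrix}3&3&2\\3&3&2\\2&2&1\end{pmatrix},
\end{equation}
with $(\sigma_{i,j})$ symmetric. The forms $\alpha_\lambda,\beta_\lambda$ are independent for every $\lambda$. So, locally on $\PP^1$, the form $q_\lambda$ is the orthogonal sum of two hyperbolic planes and of the form (\ref{eq_S}). Hence $\det(\sigma_{i,j})$ is a non zero constant multiple of $\det(q_\lambda)$, and has seven simple roots. Therefore $S$ is a smooth conic bundle with seven singular fibers.

The linear form $\sigma_{2,2}$ has a zero $\lambda\in\PP^1(K)$, and $(\lambda,[0:0:1])$ is a $K$-point of $S$. By Remark \ref{pt} (iii) the surface $S$ is unirational over $K$.
\end{proof}

\begin{Lemma}\label{open}
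The admissible quadruples form a dense open subset $\mathcal{P}^0\subset\mathcal{P}$.
\end{Lemma}
\begin{proof}
All the requirements are open and $\mathcal{P}$ is geometrically irreducible. So it is enough to satisfy them one at a time over $\overline{\mathbb{Q}}$.

Take $(\alpha_1,\alpha_2,\beta_1,\beta_2)=(v_1,v_2,v_3,v_4)$. Up to sign, every monomial that can appear in (\ref{eq_S}) comes from a monomial $\lambda_hv_iv_j$. So every symmetric matrix $(\sigma_{i,j})$ with the given degrees comes from some $\gamma_1,\gamma_2$, and a general diagonal one yields (i).

By Remark \ref{lin} a smooth $4$-fold of type $(2,3)$ contains a line, which we may take to be $L$. This gives the first half of (ii). For the second half take
$$q_1=s_0v_4+s_1v_1+v_2v_3,\qquad c_1=s_0^2v_5+s_0v_2^2+v_3^3.$$
The tangent space at $p$ is $\{v_4=v_5=0\}$, and the forms in (\ref{eq_tan}) are $a_1=s_1v_1+v_2v_3$, $b=v_2^2$, $c=v_3^3$. So $V_p$ is a smooth quadric surface and $F_p$ is finite.

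Finally, the quadruple $(v_1^2,v_2^2,v_3^3,v_4^3)$ satisfies (iii).
\end{proof}

\begin{Proposition}\label{Zuni}
For an admissible quadruple over a field $K$ the scheme $Z$ is irreducible, and $Z_{\mathrm{red}}$ is unirational over $K$.
\end{Proposition}
\begin{proof}
Set $Z^0=Z\setminus\{q_1=q_2=0\}$. The complement of $Z^0$ is the cone over the surface in (iii), and has dimension three. Consider the morphism
$$\pi=[q_2:-q_1]:Z^0\rightarrow\PP^1.$$
Given $\lambda\in\PP^1$ choose $\mu\neq\lambda$. The fiber $\pi^{-1}(\lambda)$ is defined by
$$q_\lambda=c_\lambda=u_0q_\mu+c_\mu=0,\qquad q_\mu\neq 0.$$
So it is isomorphic to an open subset of $Z_\lambda$. By (iii) every $Z_\lambda$ has dimension four, while every component of $Z$ has dimension at least five. Hence every component of $Z$ meets $Z^0$ and dominates $\PP^1$.

Let $\eta$ be the generic point of $\PP^1$. Since the conditions in (ii) are open, $Z_\eta$ is a smooth complete intersection of type $(2,3)$ over $K(\PP^1)$, and $p$ is a good point of it. In particular $Z_\eta$ is geometrically integral. It follows that $Z$ is irreducible, and that the generic fiber of $\pi$ is a dense open subset of $Z_\eta$.

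Over the field $K(S)$ the quadric containing $Z_\eta$ contains a $2$-plane, namely the one given by the generic point of $S$. By Proposition \ref{good_uni}, with $r=1$ and $n=6$, the variety $Z_\eta\times_{K(\PP^1)}K(S)$ is unirational over $K(S)$. The claim now follows from Lemma \ref{conic} and Proposition \ref{Enr}.
\end{proof}

Let $x_0,x_1,x_2,z_1,\dots,z_{n-2}$ be coordinates on $\PP^n$ and $\Lambda=\{z_1=\dots=z_{n-2}=0\}$. We denote by $\mathcal{A}_n$ the affine space over $\mathbb{Q}$ of pairs $(f_1,f_2)$ of cubic forms vanishing on the $2$-plane $\Lambda$.

\begin{thm}\label{main33}
For $n\geq 9$ there is a dense open subset $\mathcal{A}_n^0\subset\mathcal{A}_n$ with the following property. For every field $k$ and every $(f_1,f_2)\in\mathcal{A}^0_n(k)$ the scheme $X=\{f_1=f_2=0\}\subset\PP^n_k$ is a smooth complete intersection, and is unirational over $k$.
\end{thm}
\begin{proof}
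By Remark \ref{lin} the pairs defining a smooth complete intersection form a non empty open subset of $\mathcal{A}_n$.

Assume first that $n=9$. Consider the open subset of $\mathcal{A}_9\times\Lambda$ consisting of the $(f_1,f_2,x)$ such that $x=[1:t_1:t_2:0:\dots:0]$ and the Jacobian $\partial(f_1,f_2)/\partial(z_6,z_7)$ does not vanish at $x$. On this subset
$$u_0=x_0,\quad s_0=x_1-t_1x_0,\quad s_1=x_2-t_2x_0,\quad v_j=z_j\ \text{ for } j=1,\dots,5$$
are coordinates on $T_xX$, in which $x=[1:0:\dots:0]$ and $\Lambda=\{v_1=\dots=v_5=0\}$. So $f_i$ restricts to $u_0q_i+c_i$ on $T_xX$, with $(q_1,q_2,c_1,c_2)\in\mathcal{P}$. This defines a morphism $\Phi$ from our open subset to $\mathcal{P}$. It is surjective, as one sees by taking $t_1=t_2=0$ and $f_i=x_0^2z_{5+i}+x_0q_i+c_i$. By Lemma \ref{open} the image of $\Phi^{-1}(\mathcal{P}^0)$ in $\mathcal{A}_9$ is open and not empty. Let $\mathcal{A}_9^0$ be the set of pairs in this image which define a smooth complete intersection.

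Fix $(f_1,f_2)\in\mathcal{A}^0_9(k)$ and set
$$W=\{(x,y)\in\Lambda\times X\ |\ y\in T_xX\}.$$
This is cut out in $\Lambda\times X$ by two equations, quadratic in $x$ and linear in $y$. So every component of $W$ has dimension at least seven. Moreover $W\rightarrow X$ is surjective, because two plane conics always meet.

The fiber of $W\rightarrow\Lambda$ over $x$ is $X_x$. By the Grothendieck--Lefschetz theorem the geometric Picard group of $X$ is generated by the hyperplane class, so distinct hyperplanes cut out distinct prime divisors on $X$. Hence every $X_x$ has dimension five, and every component of $W$ dominates $\Lambda$. By the choice of $\mathcal{A}^0_9$ the generic fiber of $W\rightarrow\Lambda$ is the scheme $Z$ attached to an admissible quadruple over $k(\Lambda)$. Proposition \ref{Zuni} then shows that $W$ is irreducible and that $W_{\mathrm{red}}$ is unirational over $k$. Therefore $X$ is unirational over $k$.

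Now let $n>9$. For $\tau\in\mathbb{A}^{n-9}$ consider the $9$-plane
$$M_\tau=\{z_{7+j}=\tau_jz_7\ \text{ for } j=1,\dots,n-9\}\supset\Lambda,$$
with coordinates $x_0,x_1,x_2,z_1,\dots,z_7$. Let $\mathcal{A}_n^0$ be the set of pairs which define a smooth complete intersection and whose restriction to $M_0$ lies in $\mathcal{A}_9^0$. For such a pair the restriction to the generic $M_\tau$ lies in $\mathcal{A}_9^0(k(\tau))$, so $X\cap M_\tau$ is unirational over $k(\tau)$. Its dense open subset $\{z_7\neq 0\}$ is the generic fiber of the map $X\setminus\{z_7=0\}\rightarrow\mathbb{A}^{n-9}$ given by the ratios $z_{7+j}/z_7$. Hence $X$ is unirational over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_B}]
By Remark \ref{lin} the action of the linear group gives a surjective morphism from $\mathrm{GL}_{n+1}\times\mathcal{A}_n$ to the space of all pairs of cubic forms on $\PP^n$. The image of the dense open subset $\mathrm{GL}_{n+1}\times\mathcal{A}^0_n$ is dense and constructible, so it contains a dense open subset. By Theorem \ref{main33} every pair in this subset defines a unirational variety.
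\end{proof}

\end{document}
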